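# Short proofs of Nagoya's theorems on irregular Neveu–Schwarz vertex operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagoya proved that rank-zero irregular Neveu–Schwarz vertex operators exist and are unique. He also proved that, after a free fermion is added, both the modules and the operators decompose under Vir ⊕ Vir. We give short proofs of these three theorems at full strength. The main step is a closed formula that solves all but one of the defining equations of the vertex operator. The remaining equation becomes an elementary recursion.

## 1. Statements

Fix an integer $p\ge1$ and put $\theta=z\,d/dz$. The Neveu–Schwarz algebra NS with central charge $c$ has even generators $L_n$ ($n\in\mathbb Z$) and odd generators $G_r$ ($r\in\mathbb Z+\frac12$), with
$$[L_m,L_n]=(m-n)L_{m+n}+\tfrac c8(m^3-m)\delta_{m+n,0},\qquad [L_m,G_r]=(\tfrac m2-r)G_{m+r},$$
$$\{G_r,G_s\}=2L_{r+s}+\tfrac c2(r^2-\tfrac14)\delta_{r+s,0}.$$
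Given $\Lambda=(\Lambda_p,\dots,\Lambda_{2p})$, put $\Lambda_n=0$ for all other $n$, and set
$$X_a=L_{p+a}-\Lambda_{p+a}\quad(a\in\mathbb Z),\qquad X_a=G_{p+a}\quad(a\in\mathbb Z+\tfrac12).$$
The *irregular Verma module* $M_\Lambda$ is generated by an even vector $|\Lambda\rangle$ subject to $X_a|\Lambda\rangle=0$ for $a\ge0$.

A *partition* $\lambda$ is a sequence $\lambda_1\ge\dots\ge\lambda_\ell>0$ in $\frac12\mathbb Z$ in which no non-integer is repeated. Write $|\lambda|$ for its sum and $\ell(\lambda)$ for its length, and put
$$X_{-\lambda}=X_{-\lambda_1}\cdots X_{-\lambda_\ell},\qquad X_\lambda=X_{\lambda_\ell}\cdots X_{\lambda_1}.$$
By the Poincaré–Birkhoff–Witt (PBW) theorem, the vectors $X_{-\lambda}|\Lambda\rangle$ form a basis of $M_\Lambda$. Let $\epsilon(v)$ be the coefficient of $|\Lambda\rangle$ in $v$.

A *prefactor* is a formal symbol $E=z^\alpha\exp(\sum_{k=1}^p\beta_kz^{-k})$. Powers of $z^{1/2}$ may be moved between a prefactor and the series it multiplies. A *vertex operator of weight $\Delta$* is a pair of linear maps $\Phi,\Psi:M_\Lambda\to E\,M_{\Lambda'}((z^{1/2}))$ such that
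$$\begin{aligned}
[L_n,\Phi]&=z^n(\theta+(n+1)\Delta)\Phi, & [G_r,\Phi]&=z^{r+1/2}\Psi,\\
[L_n,\Psi]&=z^n(\theta+(n+1)(\Delta+\tfrac12))\Psi,\quad & \{G_r,\Psi\}&=z^{r-1/2}(\theta+(2r+1)\Delta)\Phi,
\end{aligned}\tag{1}$$
$$\Phi|\Lambda\rangle=E\sum_{k\ge0}v_kz^{k/2},\qquad \Psi|\Lambda\rangle=z^{-(p+1)/2}E\sum_{k\ge0}u_kz^{k/2},\qquad v_0=u_0=|\Lambda'\rangle.\tag{2}$$

Deleting $G_r$, $\Psi$ and all non-integer indices and powers of $z$ in the series gives the Virasoro modules $N_\Lambda$ and their vertex operators.

**Theorem A.** *Let $c,\Lambda,\Delta,\beta_p$ be given, with $\Lambda_{2p}\neq0$. There is exactly one choice of $\Lambda',\alpha,\beta_1,\dots,\beta_{p-1},\Phi,\Psi$ satisfying (1) and (2). Moreover:*

1. *$\Lambda'_n=\Lambda_n-\delta_{n,p}\,p\beta_p$.*
2. *$v_k$ and $u_k$ are combinations of the $X_{-\lambda}|\Lambda'\rangle$ with $|\lambda|\le k/2$.*
3. *Their coefficients, and $\alpha,\beta_1,\dots,\beta_{p-1}$, lie in $\mathbb Q[c,\Delta,\beta_p,\Lambda_p,\dots,\Lambda_{2p},\Lambda_{2p}^{-1}]$.*
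4. *$\epsilon(v_k)=\epsilon(u_k)=0$ for odd $k$.*

*The same holds for the Virasoro algebra.*

Let $F$ be the Fock space of fermions $f_r$ ($r\in\mathbb Z+\frac12$), where $\{f_r,f_s\}=\delta_{r+s,0}$ and $f_r$ kills the vacuum for $r>0$. Let $\sigma$ be its parity operator. On $W_\Lambda=F\otimes M_\Lambda$, the generators $f_r,L_n,G_r$ act as $f_r\otimes1$, $1\otimes L_n$, $\sigma\otimes G_r$. Tensor products of maps carry no further signs.

Assume $b\ne0$, $b^2\ne1$ and $c=1+2Q^2$, where $Q=b+b^{-1}$. For $j=1,2$ put
$$b_1=b,\quad b_2=b^{-1},\quad t_j=(b_j^{-1}-b_j)^{-1},\quad \rho_j=t_j/b_j,$$
so that $t_1+t_2=0$ and $\rho_1+\rho_2=1$. Define
$$T_n=\sum_r r:\!f_{n-r}f_r\!:,\qquad S_n=\sum_rf_{n-r}G_r,$$
$$L^{(j)}_n=\rho_jL_n-\tfrac12t_j(b_j^{-1}+2b_j)T_n+t_jS_n.\tag{3}$$
The $L_n^{(1)}$ and $L_n^{(2)}$ are two commuting Virasoro actions. This is due to Crnković–Sotkov–Stanishkov and Lashkevich; see [BS, §2.1].

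**Theorem B.** *Let $\Lambda_{2p}=P_p^2/2\ne0$, and put $\Lambda_n^{(m,j)}=\rho_j\Lambda_n-2im\,t_jP_p\,\delta_{n,p}$. As a module over $\mathrm{Vir}\oplus\mathrm{Vir}$,*
$$W_\Lambda=\bigoplus_{2m\in\mathbb Z}W_\Lambda^m,\qquad W^m_\Lambda\cong N_{\Lambda^{(m,1)}}\otimes N_{\Lambda^{(m,2)}}.$$
*The generator $|\Lambda^{(m,1)}\rangle\otimes|\Lambda^{(m,2)}\rangle$ can be taken to be the free-field vector $|P,m\rangle$ recalled in §5.2.*

**Theorem C.** *Let $\Phi$ be as in Theorem A, and decompose $W_\Lambda$ and $W_{\Lambda'}$ using the same $P_p$. The component of $1\otimes\Phi$ from $W^m_\Lambda$ to $W^n_{\Lambda'}$ is a constant multiple of $V^{(1)}\otimes V^{(2)}$. Here $V^{(j)}$ is the Virasoro vertex operator of weight $\rho_j\Delta$ from $N_{\Lambda^{(m,j)}}$ to $N_{\Lambda'^{(n,j)}}$.*

## 2. Previous proofs and what is new

These are Nagoya's Theorems 3.2, 4.6 and 4.7 in [N3]. The Virasoro case of Theorem A is from [N1]. The later paper [N4] quotes that case and gives a screening-integral realization for $p=1$. I know of no proofs of the general statements other than those in [N1, N3]. What is new here is the proofs.

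**Theorem A.** The proof in [N3] constructs $v_k,u_k$ level by level. It carries undetermined constant terms through $2p$ further levels and introduces auxiliary vectors to cancel them. It treats even and odd levels separately, and also low and high levels. We replace this by the closed formula (7) and the single equation (9). The idea behind (7), viewing a Whittaker module as the dual of an enveloping algebra, goes back to Kostant [K]; see also Skryabin [S].

**Theorem B.** Following [BBFLT], the proof in [N3] constructs the generators in two free-field realizations and then compares characters. We keep the character count, but obtain the generators by linear algebra. Free fields are used only afterwards, to recognize them as the vectors $|P,m\rangle$.

**Theorem C.** We start from the same commutation relations as [N3]. Its coefficient-by-coefficient factorization is replaced by the observation that a certain solution space is one-dimensional. A similar observation is used for a different problem in [N2, §3.3].

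No result of [N1]–[N4] is assumed. The only outside inputs are the PBW theorem, Jacobi's triple product identity, and the two standard realizations needed to state Theorem B.

## 3. A dual basis

The following lemma is the triangularity property used in [N1, N3]. In §§3–4 the scalars may be any commutative $\mathbb Q$-algebra $R$ in which $\Lambda_{2p}$ is invertible. Let $M=M_\Lambda$, and let $M_{\le d}$ be the span of the $X_{-\lambda}|\Lambda\rangle$ with $|\lambda|\le d$. Brackets of the $X_a$, and of the $x_a$ below, are superbrackets.

**Lemma.**

(a) *$X_aM_{\le d}\subset M_{\le d-a}$ for all $a$. The induced operators $x_a$ on $\operatorname{gr}M$ satisfy $x_0=0$ and $[x_a,x_{a'}]=\omega_a\delta_{a+a',0}$. Here $\omega_a=2a\Lambda_{2p}$ for integer $a$, and $\omega_a=2\Lambda_{2p}$ otherwise.*

(b) *$M$ has a basis of vectors $e_\lambda\in M_{\le|\lambda|}$ with $\epsilon(X_\lambda e_\mu)=\delta_{\lambda\mu}$. The vector $e_\lambda$ has parity $2|\lambda|$ mod $2$, and $e_\emptyset=|\Lambda\rangle$.*

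*Proof.* The defining relations have the form
$$[X_a,X_{a'}]=\gamma_{aa'}X_{a+a'+p}+\omega_{aa'}\tag{4}$$
with scalars $\gamma_{aa'},\omega_{aa'}$, where $\omega_{aa'}=0$ if $a+a'>0$, and $\omega_{a,-a}=\omega_a$.

Give a word $X_{a_1}\cdots X_{a_k}$ the degree $-\sum a_j$. By (4), rewriting a word in PBW order never raises its degree. An ordered word containing an index $\ge0$ kills $|\Lambda\rangle$. This proves the inclusion in (a). The only term on the right of (4) that does not lower the degree is $\omega_{a,-a}$, which gives the brackets of the $x_a$. Finally, $x_0$ commutes with every $x_a$ and kills the generator, so it vanishes.

By (a), $\epsilon(X_\lambda X_{-\mu}|\Lambda\rangle)=0$ if $|\lambda|>|\mu|$. If $|\lambda|=|\mu|$, this number can be computed in the Fock space $\operatorname{gr}M$. There it is $\delta_{\lambda\mu}\Lambda_{2p}^{\ell(\lambda)}$ times a nonzero integer. So the matrix with $|\lambda|,|\mu|\le d$ is triangular and invertible, and $M_{\le d}$ has a basis dual to the functionals $\epsilon\circ X_\lambda$ with $|\lambda|\le d$.

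The functionals with $|\lambda|>d$ vanish on $M_{\le d}$, so these bases are nested as $d$ grows. The component of $e_\lambda$ of parity $2|\lambda|$ satisfies the equations defining $e_\lambda$, so it equals $e_\lambda$. ∎

Thus every $v\in M$ has the expansion
$$v=\sum_\lambda\epsilon(X_\lambda v)\,e_\lambda.\tag{5}$$
In particular, a vector killed by all $X_a$ with $a>0$ is a multiple of the generator. A nonzero vector of least degree in a submodule is such a vector, so over $\mathbb C$ the module $M$ is simple. The same arguments apply to $N_\Lambda$. Using the basis $e_\lambda\otimes e_\mu$, they also apply to a tensor product of two such modules over $\mathrm{Vir}\oplus\mathrm{Vir}$.

## 4. Proof of Theorem A

For the Virasoro case, keep only integer indices and powers, and only the upper left entries of the matrices.

### Step 1. The equations

Write the right sides of (1) as matrices acting on the column $(\Phi,\Psi)^t$:
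$$\mathcal L_n=z^n\begin{pmatrix}\theta+(n+1)\Delta&0\\0&\theta+(n+1)(\Delta+\frac12)\end{pmatrix},\qquad
\mathcal G_r=z^{r-1/2}\begin{pmatrix}0&z\\ \theta+(2r+1)\Delta&0\end{pmatrix}.$$
Multiplying out with $\theta z^k=z^k(\theta+k)$ gives
$$[\mathcal L_n,\mathcal L_m]=(m-n)\mathcal L_{m+n},\quad [\mathcal G_r,\mathcal L_m]=(\tfrac m2-r)\mathcal G_{m+r},\quad \{\mathcal G_r,\mathcal G_s\}=2\mathcal L_{r+s}.$$
These are the NS relations at $c=0$ with all products reversed.

On $E\,M_{\Lambda'}((z^{1/2}))^2$ these matrices commute with the coefficientwise action of NS. The matrix $\tau=\operatorname{diag}(1,-1)$ commutes with $\mathcal L_n$ and anticommutes with $\mathcal G_r$. Hence the operators $L_n-\mathcal L_n$ and $\tau(G_r-\mathcal G_r)$ define an NS action with central charge $c$.

Relations (1) say exactly that $(\Phi,\Psi)^t$ is a homomorphism from $M_\Lambda$ to this module. Such a homomorphism is the same as a vector, the image of $|\Lambda\rangle$, killed by $L_n-\Lambda_n-\mathcal L_n$ for $n\ge p$ and by $G_r-\mathcal G_r$ for $r>p$.

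By (2), this vector is $E\operatorname{diag}(1,z^{-(p+1)/2})\,w$, where $w=\sum_k(v_k,u_k)^tz^{k/2}$. Encode the exponents in the polynomial
$$B(z)=\sum_{j=0}^pB_jz^j=(\alpha+(p+1)\Delta)z^p-\sum_{k=1}^pk\beta_kz^{p-k},$$
and put $\nabla=z^p\theta+B(z)$. The coefficient $B_0=-p\beta_p$ is given. Finding $B_1,\dots,B_p$ is equivalent to finding $\beta_{p-1},\dots,\beta_1,\alpha$.

The leading terms of the $L_n$-equations force assertion 1. From now on, $X_a$ and $e_\lambda$ refer to $M_{\Lambda'}$. After the factor in front of $w$ is removed, the equations read
$$X_aw=D_aw\qquad(a\ge0),\tag{6}$$
where $D_0=\nabla-B_0$ and
$$D_a=z^a\nabla+az^{a+p}\begin{pmatrix}\Delta&0\\0&\Delta+\frac12\end{pmatrix}\qquad(a=1,2,\dots),$$
$$D_a=z^{a+p/2}\begin{pmatrix}0&1\\ \nabla+(p+2a)\Delta z^p&0\end{pmatrix}\qquad(a=\tfrac12,\tfrac32,\dots).$$
Each $D_a$ is the conjugate of $\mathcal L_{p+a}$ or $\mathcal G_{p+a}$ by that factor, apart from the constant in $D_0$. So the $D_a$ commute with the $X_{a'}$. They also satisfy the relations $[X_a,X_{a'}]=\gamma_{aa'}X_{a+a'+p}$ ($a,a'\ge0$) with products reversed.

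### Step 2. Solving all equations with $a>0$

*For any $B$ and any $h\in R[[z^{1/2}]]^2$, the equations (6) with $a>0$ have exactly one solution with $\epsilon(w)=h$, namely*
$$w=\sum_\lambda e_\lambda\,D_\lambda h,\qquad D_\lambda=D_{\lambda_1}\cdots D_{\lambda_\ell}.\tag{7}$$

Any solution satisfies $X_\lambda w=D_\lambda w$, so (5) gives (7).

Conversely, $D_\lambda$ raises the order in $z$ by at least $|\lambda|$, so (7) is a well-defined series. The $X_a$ with $a>0$ span a Lie superalgebra $\mathfrak n$, and $X_a\mapsto D_a$ extends to an anti-homomorphism $D$ of the associative algebra $U(\mathfrak n)$. The identity $\epsilon(uw)=D(u)h$ holds for $u=X_\lambda$ by construction. By PBW it holds for all $u\in U(\mathfrak n)$. Therefore
$$\epsilon(uX_aw)=D_aD(u)h=\epsilon(uD_aw)\qquad\text{for all }u\in U(\mathfrak n),$$
and (5) gives $X_aw=D_aw$.

### Step 3. The equation with $a=0$

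Let $w$ be given by (7), and put $y=(X_0-D_0)w$. For $a>0$,
$$(X_a-D_a)y=[X_a-D_a,\,X_0-D_0]\,w=\gamma_{a0}(X_{a+p}-D_{a+p})w=0.$$
By the uniqueness in Step 2, $y=0$ if and only if $\epsilon(y)=0$. The whole problem, including the normalization in (2), is therefore equivalent to
$$(z^p\theta+B-B_0)h=\sum_\lambda\kappa_\lambda D_\lambda h,\qquad h(0)=(1,1)^t.\tag{8}$$
Here the constants $\kappa_\lambda=\epsilon(X_0e_\lambda)\in R$ do not depend on $B_1,\dots,B_p$. We have $\kappa_\emptyset=0$, and by parity $\kappa_\lambda=0$ unless $|\lambda|$ is an integer.

### Step 4. Solving (8)

Let $|\lambda|$ be a positive integer. Then $\lambda$ has an even number of non-integer parts, so $D_\lambda$ contains only integer powers of $z$. Write operators with the powers of $z$ to the left of $\theta$.

- If $\lambda$ has non-integer parts, it has at least two, so $D_\lambda\equiv0 \pmod{z^{p+1}}$.
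- If all parts are integers, then $D_\lambda\equiv z^{|\lambda|}B^{\ell(\lambda)}\pmod{z^{p+1}}$, because $D_a\equiv z^aB$ for $a=1,2,\dots$.

So (8) has the form
$$z^p\theta h+C(z)h=z^p\sum_{j=1}^\infty z^jA_j(\theta)h,\qquad C=B-B_0-\sum_{\lambda\text{ with integer parts}}\kappa_\lambda z^{|\lambda|}B^{\ell(\lambda)},\tag{9}$$
where the $A_j$ are matrices of polynomials.

If (9) has a solution, then $Ch$ is divisible by $z^{p+1/2}$. The entries of $h$ are invertible and $C\in R[[z]]$, so $z^{p+1}$ must divide $C$. Now $C(0)=0$, and for $1\le j\le p$ the coefficient of $z^j$ in $C$ is $B_j$ minus a polynomial in $B_0,\dots,B_{j-1}$. Hence exactly one choice of $B_1,\dots,B_p\in R$ makes $C$ divisible by $z^{p+1}$.

Make this choice, absorb $C$ into the $A_j$, and divide by $z^p$. For $h=\sum_{k\in\frac12\mathbb Z_{\ge0}}h_kz^k$, equation (9) becomes
$$k\,h_k=\sum_{j\in\mathbb Z,\ 1\le j\le k}A_j(k-j)\,h_{k-j}.$$
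This has exactly one solution with $h_0=(1,1)^t$, which proves existence and uniqueness.

The recursion gives $h_k=0$ for $k\notin\mathbb Z$, which is assertion 4. Assertion 2 follows from (7), since $e_\lambda$ has degree at most $|\lambda|$ and $D_\lambda h$ is divisible by $z^{|\lambda|}$. For assertion 3, take $R$ to be the ring named there and specialize. ∎

**Example.** For $p=1$ we have $e_{(1)}=L_0|\Lambda'\rangle/(2\Lambda_2)$ and $\kappa_{(1)}=\Lambda_1'/(2\Lambda_2)$. The condition $B_1=\kappa_{(1)}B_0$ gives $\alpha=-2\Delta-\beta_1(\Lambda_1-\beta_1)/(2\Lambda_2)$. This agrees with the Virasoro value in [N1].

## 5. Proof of Theorem B

### 5.1. The decomposition

Filter $W=W_\Lambda$ by total degree, giving $f_{-r}$ degree $r$. Each $W_{\le d}$ is finite-dimensional. Put $Y_a^{(j)}=L^{(j)}_{p+a}-\rho_j\Lambda_{p+a}$. Since $S_{p+a}=\sum_rf_{a-r}X_r$, formula (3) and the Lemma give
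$$Y_a^{(j)}W_{\le d}\subset W_{\le d-a}.\tag{10}$$
We decompose $W$ into generalized eigenspaces of
$$H=b_1L_p^{(1)}+b_2L_p^{(2)}=QT_p-S_p.$$

**The eigenvalues.** On $\operatorname{gr}W$ the operator $L_p^{(j)}$ acts as $\rho_j\Lambda_p+t_jK$, and $H$ acts as $-K$, where $K=\sum_rf_{-r}x_r$. The operator $K$ kills the vacuum, and $[K,f_r]=-x_r$, $[K,x_r]=P_p^2f_r$. Hence
$$[K,\chi^\pm_r]=\mp iP_p\,\chi_r^\pm\qquad\text{for }\chi^\pm_r=f_r\mp ix_r/P_p.$$
The monomials in the fermions $\chi^\pm_{-r}$ ($r>0$) and the bosons $x_{-1},x_{-2},\dots$ give a basis of $\operatorname{gr}W$. Say that a monomial has charge $2m$ if the number of its factors $\chi^+$ minus the number of its factors $\chi^-$ is $2m$. On such a monomial, $L_p^{(j)}$ acts by $\Lambda_p^{(m,j)}$ and $H$ acts by $2imP_p$.

Thus $W=\bigoplus_mW^m$, where $W^m$ is the generalized eigenspace of $H$ for $2imP_p$. Jacobi's triple product identity counts the monomials by charge and degree:
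$$\prod_{n\ge1}\frac{(1+yq^{n-1/2})(1+y^{-1}q^{n-1/2})}{1-q^n}=\sum_{2m\in\mathbb Z}\frac{y^{2m}q^{2m^2}}{\prod_{n\ge1}(1-q^n)^2}.$$
With $N^m=N_{\Lambda^{(m,1)}}\otimes N_{\Lambda^{(m,2)}}$, filtered by total degree, this says
$$\dim(W^m\cap W_{\le 2m^2+d})=\dim N^m_{\le d}\qquad\text{for all }d.\tag{11}$$

**The generators.** By (11), $W^m\cap W_{\le2m^2}$ is a line $\mathbb Cw_m$, and $W^m$ has no nonzero vector of lower degree. Each $L_p^{(j)}$ commutes with $H$ and preserves the filtration. So it preserves this line, and acts on it by $\Lambda_p^{(m,j)}$.

We show that $Y_a^{(j)}w_m=0$ for $a>0$, by descending induction on $a$. For large $a$ this follows from (10). If it holds for $a+p$, then
$$(H-2imP_p)Y_a^{(j)}w_m=[H,Y_a^{(j)}]w_m=-ab_jY^{(j)}_{a+p}w_m=0.$$
So $Y_a^{(j)}w_m$ lies in $W^m$ and has degree below $2m^2$. It therefore vanishes.

**The isomorphism.** We now have a homomorphism $N^m\to W$ sending the generator to $w_m$. It is injective because $N^m$ is simple. Since $x_0=0$, the operator $H-2imP_p$ strictly lowers the degree on $N^m$, so the image lies in $W^m$. By (10), $N^m_{\le d}$ maps into $W_{\le2m^2+d}$. By (11), the image is all of $W^m$.

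### 5.2. The generators in free fields

It remains to match $w_m$ with the vector $|P,m\rangle$ of [N3]. Take oscillators $J_n$ ($n\ne0$) and $\psi_r$ with $[J_m,J_n]=m\delta_{m+n,0}$ and $\{\psi_r,\psi_s\}=\delta_{r+s,0}$. For $P=(P_0,\dots,P_p)$, let $\mathcal F_P$ be their Fock space with $J_n|P\rangle=P_n|P\rangle$ and $\psi_r|P\rangle=0$ for $n,r>0$. Here $P_n=0$ for $n>p$. The standard NS action [BS, §2.1] is
$$G_r=\sum_{k\ne0}J_k\psi_{r-k}+i(Qr-P_0)\psi_r,$$
$$L_n=\tfrac12\sum_{k\ne0,n}:\!J_kJ_{n-k}\!:+\tfrac12\sum_rr:\!\psi_{n-r}\psi_r\!:+\tfrac i2(Qn-2P_0)J_n,$$
where for $n=0$ the last term is replaced by $Q^2/8-P_0^2/2$. The vector $|P\rangle$ satisfies the relations of $|\Lambda\rangle$ when
$$\Lambda_n=\tfrac12\sum_{k=1}^{n-1}P_kP_{n-k}+\tfrac i2(Qp-2P_0)P_p\,\delta_{n,p}\qquad(p\le n\le2p).$$
Given $\Lambda$ and $P_p$, these equations determine $P$.

Give $J_{-n}$ degree $n$ and $\psi_{-r}$ degree $r$. The formulas show that $X_{-a}$ raises the degree by at most $a$ for $a>0$. So the map $M_\Lambda\to\mathcal F_P$ is filtered, and it is injective by simplicity. The filtered pieces have equal dimensions, so it identifies the two filtered spaces.

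On $W=F\otimes\mathcal F_P$ put $\chi_r=f_r-i\psi_r$, with $\psi_r$ acting as $\sigma\otimes\psi_r$. The $\chi_r$ all anticommute. Let $|P,0\rangle$ be the product of the two vacua, and for $m\ge0$ define
$$|P,m+\tfrac12\rangle=\chi_{-2m-1/2}|P,m\rangle.$$
The vector $|P,m\rangle$ is nonzero of degree $2m^2$. It is killed by $\chi_r$ for $r>-2m$, and $J_k$ acts on it by $P_k$ for $k>0$.

The brackets $[T_p,f_s]=-(p+2s)f_{p+s}$, $[S_p,f_s]=-G_{p+s}$ and $[S_p,\psi_s]=\sum_rf_{p-r}\{G_r,\psi_s\}$ give
$$[H,\chi_s]=(P_0-Q(p+s))\chi_{p+s}+i\sum_{k\ne0}J_k\chi_{p+s-k}.$$
Apply this to $|P,m\rangle$ with $s=-2m-\frac12$. Only the term $k=p$ survives, and it equals $iP_p|P,m+\frac12\rangle$. Since $H|P,0\rangle=0$, induction gives $H|P,m\rangle=2imP_p|P,m\rangle$.

For $m<0$ the definition is $|P,m\rangle=|\bar P,-m\rangle$, where $\bar P=(Qp-P_0,-P_1,\dots,-P_p)$ gives the same $\Lambda$. Its $H$-eigenvalue is again $2imP_p$. In both cases $|P,m\rangle$ spans $W^m\cap W_{\le2m^2}=\mathbb Cw_m$. ∎

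## 6. Proof of Theorem C

Let $Z$ be the component of $1\otimes\Phi$ in question, and let $Z_0=V^{(1)}\otimes V^{(2)}$. The $V^{(j)}$ exist by Theorem A, since their source and target weights differ only in the entry with index $p$.

By (1) and (3),
$$[L_k^{(j)},1\otimes\Phi]=\rho_jz^k(\theta+(k+1)\Delta)(1\otimes\Phi)+t_jz^k\,\Xi,\qquad \Xi=\sum_rz^{r+1/2}f_{-r}\sigma\otimes\Psi.$$
On each vector, $\Xi$ is a well-defined Laurent series times $E$. Eliminating $\Xi$ and taking components gives
$$[Y_a^{(j)}-z^aL_p^{(j)},Z]=a\rho_j\Delta z^{p+a}Z\qquad(a\ne0,\ j=1,2),\tag{12}$$
$$[L_p^{(1)}+L_p^{(2)},Z]=z^p(\theta+(p+1)\Delta)Z.\tag{13}$$
The operator $Z_0$ satisfies the same equations, by its defining relations and the Leibniz rule. Equation (12) contains no derivative. So it is unaffected by prefactors and is linear over the field $\mathbb C((z^{1/2}))$.

Let $\epsilon$ now denote the coefficient of the generator of $W^n_{\Lambda'}$. We claim that *a solution $Z'$ of (12) with $\epsilon(Z'w_m)=0$ is zero.* For $a>0$, equation (12) gives
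$$Y_a^{(j)}Z'w_m=z^a\bigl(L_p^{(j)}-\Lambda_p^{(m,j)}+a\rho_j\Delta z^p\bigr)Z'w_m.$$
If $Z'w_m\neq0$, its leading coefficient is therefore killed by every $Y_a^{(j)}$ with $a>0$. By §3 that coefficient is a nonzero multiple of the generator, contradicting $\epsilon(Z'w_m)=0$. So $Z'w_m=0$.

Next, suppose that $Z'$ kills $N^m_{\le d}$. This space is stable under $L_p^{(j)}$, so (12) shows that $Z'$ kills $Y^{(j)}_{-a}N^m_{\le d}$ for all $a>0$. Hence it kills $N^m_{\le d+1}$. This proves the claim.

Apply the claim to $Z-gZ_0$, where $g=\epsilon(Zw_m)/\epsilon(Z_0w_m)$. We get $Z=gZ_0$, and then (13) gives $\theta g=0$. If $g\ne0$, write
$$g=z^\nu\exp\Bigl(\sum_{k=1}^p\eta_kz^{-k}\Bigr)\tilde g,\qquad \tilde g\in\mathbb C[[z^{1/2}]],\quad\tilde g(0)\ne0.$$
Then $-\sum k\eta_kz^{-k}+\nu+\theta\tilde g/\tilde g=0$. The three terms contain only negative, zero and positive powers of $z$, respectively, so each vanishes. Thus $g$ is a constant. ∎
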